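# Damping law and transverse instability in the oscillations of two colliding Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the damping and the frequency shift of a small condensate which periodically collides with its parent in a gravitationally displaced trap. The treatment is three-dimensional, holds in the Thomas-Fermi limit, and includes elastic scattering. Let $\epsilon$ be the ratio of the radius of the parent to the displacement. For small $\epsilon$ we obtain the center-of-mass signal by quadratures, over the whole damping time. The mean-field damping is a dephasing, with quality factor $Q\propto\epsilon^{-3/2}$. Strong elastic scattering suppresses this damping. We also solve the transverse stability of the head-on orbits for every $\epsilon<1$. The orbit used so far to compute the frequency shift is unstable for $\epsilon>(\sqrt3-1)/2$, that is, above 116–118 Hz in the trap of the Florence experiments.

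## I. Introduction

The relative motion of two trapped condensates is a sensitive probe of their interaction [1,2]. In the Florence experiments [3–5], a fraction of a $^{87}$Rb condensate in the state $|2\rangle$ is transferred to a state $|1\rangle$, whose trap is weaker and lies lower. The new cloud hits its parent once per oscillation, and its motion is damped and shifted in frequency.

Modugno *et al.* [5] measured both effects for bare frequencies between 80 and 220 Hz. A two-dimensional Gross-Pitaevskii (GP) simulation reproduced the shift, except at 116.3 Hz, but underestimated the damping. Elastic scattering was proposed as the missing mechanism. It was expected to matter most at low frequency, a trend which the data did not show. Band *et al.* [6,7] included scattering losses in three-dimensional simulations of the original experiment, and attributed much of the amplitude reduction to them.

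The available analytic description is a single classical particle on the vertical axis [4], which gives a shift but no damping. Related theories give the shift [8] and the damping [9] produced by a weak external potential, or the dephasing at a central barrier [10]. To our knowledge, no damping law has been derived for the present system.

Here we derive such a law in the limit of small transferred fraction and large displacement. Section II defines the model. Section III gives the results and compares them with the measurements, and Section IV summarizes them. The proofs are completed in the Appendix.

## II. Theoretical setup

We take $N_1/N\to0$, so that the parent stays in its ground state and the $|1\rangle$ atoms are independent. In the Thomas-Fermi limit these atoms move classically. Both assumptions are those of the classical model of Ref. [4], but we keep the whole cloud and all three coordinates.

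As in the experiments, $a_{12}=a_{22}$ and $\omega_{\perp2}=\sqrt2\,\omega_{\perp1}$. The units of mass, time and length are the atomic mass, $\omega_{\perp1}^{-1}$ and the radial size $R_\perp$ of the parent. We set

$$\epsilon=R_\perp/y_0=1/L<1,\qquad \lambda=\omega_z/\omega_\perp,\qquad \zeta=z/R_z ,$$

where $y_0$ is the distance between the trap minima. The mean field of the parent is $U=(1-x^2-y^2-\zeta^2)_+$, and

$$\ddot x=-x-U_x,\qquad \ddot y=-(y+L)-U_y,\qquad \ddot\zeta=-\lambda^2(\zeta+U_\zeta). \tag{1}$$

Each atom starts from rest at a point $(x_0,s,\zeta_0)$, distributed with density $15U/8\pi$. An overline denotes the average over this distribution.

An atom of speed $v$ scatters off the parent at the golden-rule rate [11,12]

$$\eta\,U\,v\,F(v/\sqrt U),\qquad \eta=4\pi a_{12}^2n_0R_\perp . \tag{2}$$

Here $n_0$ is the peak density, $F(M)=1-M^{-4}-4M^{-2}\ln M$ for $M>1$, and $F=0$ otherwise. A scattering event never increases the speed. At large Mach number the final velocity is uniformly distributed on the sphere whose poles are $\mathbf 0$ and $\mathbf v$. Bose stimulation vanishes with $N_1/N$.

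## III. Center-of-mass oscillations

Consider first a head-on orbit, $x_0=\zeta_0=0$, without scattering. Inside the parent $y=L-(L-s)\cosh t$. The atom leaves at time $t_1$ with speed $v$, and reaches its lowest point a time $t_2$ later:

$$\cosh t_1=\frac{L+1}{L-s},\qquad v^2=(L+1)^2-(L-s)^2,\qquad t_2=\pi-\arctan\frac{v}{L-1}. \tag{3}$$

The period is $2(t_1+t_2)$, which for $s=0$ is the formula of Ref. [4]. For $L=2.7$, as in the original experiment, the relative shifts at $s=-\frac12,0,\frac12$ are $+9.7\%$, $+4.8\%$ and $-1.8\%$. The spread across the cloud is thus as large as the shift.

A small horizontal displacement obeys $\ddot x=x$ inside the parent and $\ddot x=-x$ outside. The jump of the force at the surface is vertical, so $x$ and $\dot x$ are continuous to first order. We multiply the two transfer matrices, as is done for atom lasers [13]. The half-trace over one period is $\mathcal M=\cosh2t_1\cos2t_2$, and Eq. (3) gives

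$$1-\mathcal M=\frac{8Lv^2}{\Delta},\qquad 1+\mathcal M=\frac{2[(L^2-1)^2-v^4]}{\Delta}, \tag{4}$$

with $\Delta=(L-s)^2[(L-1)^2+v^2]$. Hence $\mathcal M<1$ always, and $\mathcal M<-1$ exactly when $v^2>L^2-1$. This proves the first result.

**Result 1.** *For every $\epsilon<1$, the head-on orbit is exponentially unstable along $x$ if and only if $(L-s)^2<2(L+1)$. The instability appears at the top of the cloud at $\epsilon=\sqrt5-2$. It reaches the central orbit at*

$$\epsilon_c=(\sqrt3-1)/2\simeq0.366 . \tag{5}$$

The horizontal motion cannot be ignored at small $\epsilon$ either. Equation (4) shows that it advances by an angle $\epsilon\sqrt{32(1+s)}$ per collision, whereas the damping takes about $\epsilon^{-3/2}$ collisions. Each atom therefore crosses the parent along many different paths before the signal decays.

For small $\epsilon$ a crossing is a free-fall parabola,

$$X(u)=\xi+Pu,\qquad Y(u)=s-\tfrac12(P^2+u^2),$$

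with apex at the horizontal position $\xi$ and horizontal velocity $\epsilon^{-1/2}P$. It crosses a section of the parent of squared radius $B=1-\zeta^2$. Define

$$h=\int(B-X^2-Y^2)_+\,du,\qquad \ell=\int(B-X^2-Y^2)_+\sqrt{P^2+u^2}\,du . \tag{6}$$

We use the slow time $T$ and two scaled parameters,

$$T=\epsilon^{3/2}t,\qquad \Lambda=\lambda\epsilon^{-3/2},\qquad \kappa=\eta\epsilon^{-3/2},$$

and put $B(T)=1-\zeta_0^2\cos^2\Lambda T$.

To each atom we assign a closed curve in the $(\xi,P)$ plane. At $T=0$ it is the level curve of $h$ through $(x_0,0)$. At later times it is the level curve of $h$, evaluated with $B(T)$, which encloses the same area. Averages over the curve are

$$\langle f\rangle=\frac1\Theta\oint\frac{f\,dl}{|\nabla h|},\qquad \Theta=\oint\frac{dl}{|\nabla h|}.$$

Writing $h_s=\partial h/\partial s$, we set

$$\Omega=\frac{\langle h_s\rangle}{2\pi},\qquad \gamma=\frac{\langle\ell\rangle}{2\pi},\qquad \phi=\int_0^T\Omega\,dT',\qquad G=\int_0^T\gamma\,dT'. \tag{7}$$

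**Result 2 (damping law).** *Let $\epsilon\to0$ at fixed $\Lambda,\kappa\ge0$. Uniformly on bounded intervals of $T$, the unscattered fraction tends to $\overline{e^{-\kappa G}}$, and its center of mass obeys*

$$\frac{y_{\rm cm}+L}{L}={\rm Re}\big[e^{it}D_c(T)\big]+o(1),\qquad D_c=\frac{\overline{e^{i\phi-\kappa G}}}{\overline{e^{-\kappa G}}}. \tag{8}$$

*If $\Lambda>0$, the center of mass of all the $|1\rangle$ atoms, scattered or not, obeys the same relation with $D_c$ replaced by*

$$D=1+i\int_0^T\overline{\Omega\,e^{i\phi-\kappa G}}\;dT' . \tag{9}$$

There is no adjustable parameter. We draw three conclusions.

*(i) Mean-field damping.* For $\kappa=0$ both envelopes equal $\overline{e^{i\phi}}$. Each atom keeps its amplitude to leading order, so the damping is pure dephasing. For every $\Lambda$ the Appendix shows that

$$\limsup_{T\to\infty}|D|\le\frac{11}{256}. \tag{10}$$

The envelope therefore falls to $1/e$ at a finite time $T=Q_0(\Lambda)$, and the quality factor $Q=\omega_{\perp1}\tau$ is

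$$Q=Q_0(\Lambda)\,(y_0/R_\perp)^{3/2},\qquad 2.3<Q_0<\infty . \tag{11}$$

The relative frequency shift is $\epsilon^{3/2}\,d(\arg D)/dT$. This exponent is already implicit in the formula of Ref. [4]. The new point is that the damping occurs at the same order, and that Eq. (8) describes both effects throughout the decay.

*(ii) Elastic scattering.* Equations (8) and (9) contain no friction. The collisions occur near the turning point, where one scattering event changes the complex amplitude of an atom only by a fraction $O(\epsilon^{1/2})$. Scattering acts instead by removing the atom from the dephasing process. The Appendix shows that, as $\kappa\to\infty$,

$$D_c(T)\to1\ \text{ for each }T,\qquad \sup_T|D(T)-1|\to0 . \tag{12}$$

Thus strong scattering suppresses both the damping and the shift. The unscattered atoms are those which barely touch the parent. The scattered ones are ejected along $z$, and go on oscillating at the bare frequency.

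At fixed $N$ and $\omega_z$ one has $\epsilon\propto\nu_\perp^{7/5}$ and $\eta\propto\nu_\perp^{1/5}$, so that $\kappa\propto\nu_\perp^{-19/10}$. Scattering is indeed more prominent at low frequency, as argued in Ref. [5]. By Eq. (12), however, this does not imply a larger damping. There is no conflict with Ref. [7], which concerns $\kappa\approx1$ and a finite $N_1/N$.

Friction is also limited at finite $\epsilon$. Inside the parent the radial potential energy is at least $(L-1)^2/2$, and outside it the radial energy is conserved. Whatever the cross section, the radial amplitude of an atom therefore never falls below $y_0-R_\perp$. Any further decay of the signal requires relative motion within the cloud.

*(iii) Comparison with the measurements.* The original experiment has $\nu_{\perp1}=116.3$ Hz, $N=1.5\times10^5$, $a_{22}=98a_0$ and $y_0=9.2\,\mu$m [4]. This gives $\epsilon=0.369$, or $0.359$ if only the atoms left in $|2\rangle$ are counted. The threshold (5) then lies at 116–118 Hz. Over most of the range explored in Ref. [5], the classical curve thus rests on an unstable orbit.

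The threshold coincides with the one frequency at which Ref. [5] found an anomalous shift. We do not claim that it explains the anomaly, since the GP simulation also contains the horizontal motion.

A rough value of $Q_0(0)$ follows if $\langle h_s\rangle$ is replaced by its initial value. By Eq. (A3) this is exact through order $x_0^2$. With $\rho^2=1-x_0^2-\zeta_0^2$, it gives

$$\Omega\approx\frac{2\sqrt2}{3\pi}\sqrt{\rho+s}\,(\rho-2s),\qquad \overline\Omega\approx\frac{64}{117\pi},\qquad \overline{\Omega^2}\approx\frac5{9\pi^2}.$$

A Gaussian envelope with this variance has $Q_0\approx9$. For $\epsilon=0.37$ this means $\tau\approx50$ ms and a shift of about 4%. The measured values are about 60 ms and 6.4(3)%, while the GP simulation gave 170 ms and 5.4% [4].

This estimate is not part of the proof, and it only shows that dephasing has the right order of magnitude. In the experiment $\epsilon$ is not small, $\kappa\approx0.9$ and $N_1/N=0.13$. We do not control the corresponding corrections.

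## IV. Conclusions

We have derived the three-dimensional damping law of a small condensate colliding with its parent at large trap displacement, including sideways deflection, axial motion and elastic scattering. The mean-field quality factor scales as $(y_0/R_\perp)^{3/2}$. Elastic scattering does not simply add to the damping rate, and suppresses the damping when it dominates. For arbitrary displacement we have found the exact stability boundary of the head-on orbits.

These predictions can be tested by lowering the transferred fraction. A quantitative account of the data at $N_1/N=0.13$ requires the self-interaction of the small cloud and the recoil of the parent, and is not given here.

## Appendix: Derivation of the damping law

The method is averaging followed by adiabatic invariance [14]. The standard theorems do not apply directly, because the force is discontinuous and some orbits graze the surface. We fix an atom with $x_0\ne0$ and $s\ne0$, which excludes a set of zero weight. Note that $s^2<B(0)\le B(T)$. The constants $c$ and $C$ are positive and independent of $\epsilon$.

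### 1. Level curves of $h$

Let

$$q(u)=X^2+Y^2-B=\tfrac14u^4-\alpha u^2+2\xi Pu+q(0),\qquad \alpha=s-\tfrac32P^2,$$

and let $I$ be the set where $q<0$. Since $q$ has finitely many zeros, $h$ is $C^1$, with

$$h_\xi=-2\!\int_I\!X\,du,\quad h_P=-2\!\int_I(Xu-YP)\,du,\quad h_s=-2\!\int_I\!Y\,du,\quad h_B=|I|. \tag{A1}$$

We claim that the origin is the only critical point with $h>0$. For $P=0$ this follows from $h_\xi=-2\xi|I|$.

For $P\neq0$, let $Z_k=X+iY$ be the successive entry and exit points, reached at $u_k$. They are distinct and lie on the circle $|Z|^2=B$. Integrating (A1) gives

$$-2Ph_\xi+ih_P=\sum_k(-1)^kZ_k^2 .$$

Each point of the parabola is at distance $s-Y$ from the focus. Two antipodal points would then require $2\sqrt B\le2s$, which is false. The $Z_k^2$ are therefore distinct, and the sum cannot vanish if there are two points.

With four points, it vanishes only if $Z_1^2+Z_3^2=Z_2^2+Z_4^2=0$, because a nonzero sum determines a pair of complex numbers of given common modulus. Then $Z_1Z_2=Z_3Z_4$ or $Z_1Z_4=Z_2Z_3$, which means that two complementary chords are parallel.

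The slope of a chord is $-(u_j+u_k)/2P$, and the four roots sum to zero. The roots are therefore symmetric, and $\xi=0$. Four real roots now require $\alpha>0$ and $q(0)>0$. These imply $s-P^2/2>\sqrt B$, a contradiction, and the claim is proved.

On the axis $P=0$, with $\rho^2=B-\xi^2>s^2$,

$$h(\xi,0)=\frac{8\sqrt2}{15}(\rho+s)^{3/2}(3\rho-2s). \tag{A2}$$

Wherever $h(\xi,0)$ is positive, it decreases strictly with $|\xi|$. The level curve $h=E$ through $(x_0,0)$ is thus a regular closed curve around the origin. Its area $J$ satisfies $J_E=-\Theta$ and $J_B=\Theta\langle h_B\rangle$. At constant area, $dE/dB=\langle h_B\rangle>0$. The curves in Eq. (7) are therefore well defined, and $E(T)\ge E(0)>0$.

Near the origin, (A1) gives

$$h\simeq h(0,0)-2\sqrt{2(s+\sqrt B)}\;(\xi^2+\sqrt B\,P^2). \tag{A3}$$

To this order $h_s$ is constant on each level curve. For $B=1$, Eq. (A3) also reproduces the rotation angle obtained independently from Eq. (4).

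### 2. Grazing parabolas

Suppose that $h>0$ and that $q$ has a multiple root $a$. The other roots are $-a\pm d$, and

$$d^2=4\alpha-2a^2,\qquad h=\frac{d^3(d^2+20a^2)}{15}=\frac{d^3(40\alpha-9d^2)}{15}. \tag{A4}$$

If the contact occurs at height $Y$, tangency gives

$$P^2+a^2=2(s-Y),\qquad P^2=2(s-Y)Y^2/B,\qquad d^2=4(Y-P^2).$$

Hence $h^2$ is a polynomial in $Y$ which vanishes at $Y=0$, and it takes each positive value finitely often. Each $Y$ corresponds to at most four parabolas. *Each level curve therefore contains finitely many grazing parabolas.*

Let $e$ be the measure of the set $|q|\le C\epsilon$. Since $q$ is a quartic with fixed leading coefficient, $e=O(\epsilon^{1/4})$. Away from grazing parabolas $e=O(\epsilon)$.

We also need a bound near triple roots. Since $q''=4s-6Y$ and $Y\le s$, there are none for $s<0$. For $s>0$ they occur at four points of the $(\xi,P)$ plane.

At those points $(q,q',q'')$ are local coordinates on $(\xi,P,u)$. Indeed $q''$ fixes $Y$, then $q$ fixes $X\ne0$, and then $q'$ fixes the direction of the nonzero velocity. If $r$ is the distance from those points ($r=1$ for $s<0$), it follows that $|q|+|q'|+|q''|\ge cr$.

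For $r\gg\epsilon$, the set $|q|\le C\epsilon$ splits into a bounded number of intervals on which $|q'|\ge cr$ or $|q''|\ge cr$. Therefore

$$e\le C\min\{1,(\epsilon/r)^{1/2}\}. \tag{A5}$$

### 3. One collision

Before any scattering, write $\theta=t-t_*$ and

$$y+L=A\cos\theta,\quad \dot y=-A\sin\theta,\quad x=\xi\cos\theta+p\sin\theta,\quad \dot x=-\xi\sin\theta+p\cos\theta .$$

With $\mathbf f=-\nabla U$, Eq. (1) gives exactly

$$\dot t_*=\frac{f_y\cos\theta}{A},\qquad \dot\xi=-f_x\sin\theta+p\,\dot t_*,\qquad \dot p=f_x\cos\theta-\xi\,\dot t_* . \tag{A6}$$

The axial amplitude $(\zeta+i\dot\zeta/\lambda)e^{i\lambda t}$ changes at the rate $\lambda|U_\zeta|$. For bounded $T$ this gives $\dot\zeta=O(\lambda)$. The radial energy, including $U$, changes at the rate $U_\zeta\dot\zeta$, and hence by $O(1)$ in total. With $P=\epsilon^{1/2}p$ and bounded $(\xi,P)$, we obtain

$$A=L+s-P^2/2+O(\epsilon).$$

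Each collision lasts a time $O(\epsilon^{1/2})$. The axial amplitude therefore changes only by $O(\epsilon^{1/2})$ in total, and $1-\zeta^2$ converges to $B(T)$ together with its $T$-derivative.

Put $\theta=\epsilon^{1/2}u$. During the $j$th collision the atom stays within $O(\epsilon)$ of the parabola defined by its entry values $w_j=(\xi_j,P_j)$ and $B_j$. The force equals $2(X,Y)$ on $I$ and zero elsewhere, up to $O(\epsilon)$, except on a set of measure $e_j$. Integrating (A6) and using (A1), we find

$$w_{j+1}=w_j+\epsilon\,(h_P,-h_\xi)+O[\epsilon(\epsilon+e_j)], \tag{A7}$$

$$t_{*,j+1}=t_{*,j}+2\pi-\epsilon^{3/2}h_s+O[\epsilon^{3/2}(\epsilon+e_j)]. \tag{A8}$$

The initial half collision is negligible. The gradient of $h$ varies by $O(\epsilon+e_j)$ during a step, so $E_j=h(w_j;s,B_j)$ obeys

$$E_{j+1}-E_j=h_B\,(B_{j+1}-B_j)+O[\epsilon(\epsilon+e_j)]. \tag{A9}$$

### 4. Many collisions

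Choose a compact neighborhood of the predicted curves on which $h>0$ and $\nabla h\neq0$. We follow $w_j$ as long as it stays there.

Since $e_j\to0$ uniformly, over $O(1/\epsilon)$ steps $w_j$ follows the Hamiltonian flow of $h$. This flow is unique, being a motion at nonzero speed along a regular curve. One revolution takes about $\Theta/\epsilon$ steps, or $\Delta T\simeq2\pi\Theta\epsilon^{1/2}$, and means over its steps converge to $\langle\cdot\rangle$.

The steps have length of order $\epsilon$, while the triple-root points move by $O(\epsilon^{3/2})$ per step. Within one revolution, the $k$th smallest distance $r_j$ is thus at least $c\epsilon(k-C)$. By (A5), any $k$ steps contribute $O(\sqrt k)$ to $\sum e_j$.

Now surround the finitely many grazing points by discs of radius $\delta$. The steps inside them number $O(\delta/\epsilon)$ and contribute $O(\sqrt{\delta/\epsilon})$. The others contribute a bounded amount at fixed $\delta$. Since $\delta$ is arbitrary,

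$$\sum_{\rm revolution}e_j=o(\epsilon^{-1/2}),$$

uniformly by compactness.

By (A9), the change of $E$ in one revolution is $\langle h_B\rangle B'(T)\Delta T+o(\Delta T)$. Every limit of $E_j$ therefore solves $dE/dT=\langle h_B\rangle B'$, and $J$ is conserved. In particular, $w_j$ never leaves the chosen neighborhood.

Summing (A8) gives $t_*\to-\phi$ modulo $2\pi$, so that

$$y+L=L\cos(t+\phi)+o(L).$$

The Mach number diverges as $\epsilon^{-1/2}$, so $F\to1$ and the integral of the rate (2) over one collision is $\eta[\ell+o(1)]$. The survival probability thus tends to $e^{-\kappa G}$. Dominated convergence over the initial positions proves Eq. (8).

### 5. Scattered atoms

Let $\Lambda>0$. The first scattering event leaves $|\dot z|\ge\delta\epsilon^{-1/2}$, except with a probability which vanishes with $\delta$. The mean field changes the axial amplitude only by $O(1)$. Afterwards, $|\zeta|<1$ thus holds on a bounded number of time intervals, each of length $O(1/\delta\epsilon)$.

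Scattering does not raise the energy, so each passage still lasts $O(\epsilon^{1/2})$ and has scattering probability $O(\epsilon^{3/2})$. Successive passages are separated by a time at least $\pi$. A second event therefore has probability $O(\epsilon^{1/2}/\delta)$.

The normalized amplitude $(y+L-i\dot y)e^{-it}/L$ changes by $O(\epsilon^{1/2})$ at the first event, and by $O(\epsilon^{1/2}/\delta)$ afterwards. The atom thus keeps the phase it had when it scattered. Letting $\epsilon\to0$ and then $\delta\to0$, we obtain

$$D=\overline{e^{i\phi-\kappa G}}+\int_0^T\overline{\kappa\gamma\,e^{i\phi-\kappa G}}\;dT'.$$

An integration by parts gives Eq. (9).

### 6. Proof of Eqs. (10)–(12)

Suppose that $h>0$ and that all roots of $q$ are real, which requires $0<\alpha\le s$. Lowering $q(0)$ until the middle roots merge can only increase $h$. Maximizing (A4) over $d$ then gives

$$h\le\frac{16}{15}\Big(\frac83\Big)^{3/2}s^{5/2}<4.65\,s^{5/2}.$$

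For $0<s<3\rho/4$, Eq. (A2) gives instead $E(T)\ge E(0)>5.3\,s^{5/2}$. All atoms with $s<3\rho/4$ therefore cross the surface only twice per collision, and transversally. For them $\Omega$ is real analytic in $(x_0,s,\zeta_0)$.

Let $\Omega_*$ be the mean of $\Omega$ over its period $\pi/\Lambda$, or $\Omega$ itself if $\Lambda=0$. By (A1), $\Omega_*$ is positive for $s<0$ and tends to zero as $s\to-1$. It is thus nonconstant on each of the connected regions $s<3\rho/4$, $\pm x_0>0$. Its gradient vanishes only on a null set, and its distribution is absolutely continuous.

The function $\phi-\Omega_*T$ is periodic in $T$, so the weights $Ue^{i(\phi-\Omega_*T)}$ form a compact family in $L^1$. By the Riemann-Lebesgue lemma, the contribution of these atoms to $\overline{e^{i\phi}}$ tends to zero. The remaining atoms have weight

$$\int_{3/4}^1\tfrac34(1-\sigma^2)\,d\sigma=\frac{11}{256},$$

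which proves Eq. (10).

To bound $h_s$, integrate (A1) over the whole portion of the parabola with $-1<Y<0$, or with $0<Y<1$. This gives $-8\sqrt2/3\le h_s\le8/3$. All phases then lie in an interval of half-width $0.513\,T$. Hence $|D|\ge\cos(0.513\,T)$ for $T\le3$, and $Q_0>2.3$.

Finally we let $\kappa\to\infty$. For each atom $\gamma$ has a positive minimum $\gamma_0$. Its contribution to $D-1$ is at most $\min(2,C/\kappa\gamma_0)$ for all $T$, and dominated convergence gives the second limit in Eq. (12).

For the first limit, note that $\ell\le8(1+s)^2$. Atoms with $s$ near $-1$ thus have arbitrarily small $G(T)$, and the normalized weight $e^{-\kappa G}$ concentrates on $G\to0$. The functions $h_s$ and $\ell$ are continuous, and $h_s=0$ wherever $\ell=0$. By compactness, $|h_s|\le\delta+C_\delta\ell$ for every $\delta>0$. Hence $|\phi|\le\delta T+C_\delta G$, and $D_c(T)\to1$.
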